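\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{A Logarithmic Bound for the Price of Anarchy\\[0.2cm] in Max-Distance Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the max-distance network creation game, each of $n$ vertices pays $\alpha$ for every edge it buys, plus its largest distance to another vertex. The general upper bound on the price of anarchy is $2^{O(\sqrt{\log n})}$. Schlegel recently proved that this is tight at $\alpha=1$, and no better bound has been published for any $1<\alpha\le 19$. We prove that the price of anarchy is less than $4+8\log_2 n$ for every $\alpha>2$. The reason is structural: in this range, a Nash equilibrium that contains even one cycle of length $\gamma$ has radius less than $2\gamma+\alpha$.
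\end{abstract}

\section{Introduction}

The {\em max-distance network creation game} is played by a set $V$ of $n\ge 3$ vertices. Each vertex $v$ selects a set $E_v$ of edges incident to it, and buys them at a price of $\alpha$ each. The edges bought by all the vertices form an undirected graph $G$. The cost to $v$ is
$$c_v \ =\ \alpha\cdot|E_v| + D(v), \qquad\text{where}\quad D(v)=\max_{u\in V} d_G(u,v).$$
Thus $D(v)$ is the {\em eccentricity} of $v$, and it is infinite if $G$ is disconnected. The {\em radius} of $G$ is $r=\min_v D(v)$.

A strategy profile is a {\em Nash equilibrium} if no vertex can lower its cost by changing its own set of edges. The {\em social cost} of a profile is $\sum_v c_v$. The {\em price of anarchy} is the largest social cost of a Nash equilibrium divided by the smallest social cost of any profile.

Our main result is that the price of anarchy is $O(\log n)$ whenever $\alpha>2$. We derive it from an inequality between the radius and the girth of an equilibrium.

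\subsection{Background}

Network creation games were introduced by Fabrikant et al.~\cite{FLM03}. In their version, the {\em sum game}, a vertex pays for the sum of its distances. Demaine et al.~\cite{DHM12} proposed the max-distance version. Their diameter bound, together with the work of Mihal\'ak and Schlegel~\cite{MS13}, shows that its price of anarchy is $2^{O(\sqrt{\log n})}$ for every $\alpha$.

For large constant prices, this bound has been improved by proving that equilibria are trees. Mihal\'ak and Schlegel~\cite{MS13} did so for $\alpha>129$. Wang~\cite{W22} did so for $\alpha>19$, and showed that the price of anarchy is then less than $3$. In the other direction, Schlegel~\cite{S26} used the graphs of Lavrov, Loh and Messegu\'e~\cite{LLM17} to show that $2^{\Theta(\sqrt{\log n})}$ is the true order at $\alpha=1$, along an infinite sequence of values of $n$. He asked which other prices admit an unbounded price of anarchy. For $1<\alpha\le 19$, the best bound recorded in~\cite{S26} is still $2^{O(\sqrt{\log n})}$.

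We show that this bound is far from tight for every $\alpha>2$. This does not fully answer Schlegel's question. Our bound is logarithmic rather than constant, and it does not cover $1<\alpha\le 2$. It does, however, cover prices at which equilibria can contain cycles (see Observation~\ref{obs:seven}), so it cannot be obtained from any theorem stating that equilibria are trees.

Our method comes from work on the tree conjecture for the sum game. Lenzner~\cite{L14} introduced {\em min-cycles}, and Bil\`o and Lenzner~\cite{BL18} showed that they are directed when edges are expensive. Dippel and Vetta~\cite{DV21} combined this fact with the following strategy change. A vertex $v$ sells two edges and buys one edge to a distant vertex $u$. The detour around a min-cycle, which replaces a sold edge, is then offset against the distance $d(u,v)$. Our Strategy~II is the max-distance form of that idea. We use it to show that cycles are long, rather than that they do not exist.

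The closest work on the max-distance game is that of Wang~\cite{W22}. Claim~\ref{cl:one} and Lemmas~\ref{lem:directed} and~\ref{lem:levels} are due to Wang. Claim~\ref{cl:three} and Lemmas~\ref{lem:height} and~\ref{lem:paths} adapt arguments from the same paper, where the bound on paths of degree two is proved for $\alpha>5$. We include proofs of all of these. Wang also bounds the girth from below by $2\alpha-1$. The new ingredient here is a lower bound on the girth that grows with the radius.

\section{Preliminaries}

Throughout, $\alpha>2$ and $G$ is a Nash equilibrium. Then $G$ is connected, and no edge is bought by both of its endpoints. We write $(x,y)$ for an edge bought by $x$ and regard it as directed from $x$ to $y$. Distances $d=d_G$ always ignore these directions. A {\em center} is a vertex of eccentricity $r$. Any other vertex could buy an edge to a center, which gives the following.

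\begin{observation}\label{obs:ecc}
Every vertex $v$ satisfies $D(v)\le r+\alpha+1$.
\end{observation}

A {\em biconnected component} $H$ is a maximal $2$-connected subgraph with at least three vertices. Every cycle lies in one such component. We use the following standard facts. Shortest paths between vertices of $H$ stay in $H$. The vertex set $V$ is partitioned into sets $S(x)$, for $x\in H$, where $S(x)$ consists of $x$ and of the vertices that can reach $H$ only through $x$. Every path from $S(x)$ to a vertex outside $S(x)$ passes through $x$. We put
$$h(x)=\max_{z\in S(x)} d(x,z).$$

We say that a vertex $u$ {\em needs} the edge $(x,y)$ if every shortest path from $u$ to $y$ contains it. In that case $d(u,y)=d(u,x)+1$. In particular, a vertex needs every edge that it buys. The next lemma describes what survives when a vertex sells some edges.

\begin{lemma}\label{lem:reroute}
Let $F$ be a set of edges bought by $v$, and let $u,z\in V$. At least one of the following holds.
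\begin{enumerate}
\item[(a)] In $G-F$ there is a path of length at most $d(u,z)$ that joins $z$ to $u$ or to $v$.
\item[(b)] The vertex $u$ needs some edge $(v,a)\in F$, and $G-v$ contains a path from $a$ to $z$ of length $d(u,z)-d(u,v)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $u$ to $z$. Suppose that $P$ does not leave $v$ along an edge of $F$. Then either $P$ avoids $v$, or its part from $v$ to $z$ avoids $F$. In both cases (a) holds.

Now suppose that $P$ leaves $v$ along $(v,a)\in F$. The part of $P$ from $a$ to $z$ avoids $v$ and has length $d(u,z)-d(u,v)-1$. If $u$ needs $(v,a)$ then (b) holds. If not, take a shortest path from $u$ to $a$ without this edge. Since $d(u,v)=d(u,a)-1$, the vertex $v$ could only be the penultimate vertex of this path, so the path avoids $v$. Following it and then the rest of $P$ gives (a).
\end{proof}

This yields our first strategy change, which we require before discussing cycles.

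\begin{claim}[Strategy I, \cite{W22}]\label{cl:one}
Suppose $v$ buys a set $F$ of $j\ge1$ edges, none of which is needed by $u$. Then
$$D(v)\ \le\ D(u)+1-(j-1)\cdot\alpha.$$
\end{claim}
\begin{proof}
Note that $u\ne v$. Let $v$ sell $F$ and buy the edge $vu$. Alternative (a) of Lemma~\ref{lem:reroute} holds for every $z$, so the new eccentricity of $v$ is at most $D(u)+1$. Moreover, $v$ spends at least $(j-1)\cdot\alpha$ less on edges. As $G$ is an equilibrium, the inequality follows.
\end{proof}

\subsection{Min-Cycles}

A cycle $C$ is a {\em min-cycle} if $d_C(p,q)=d(p,q)$ for all $p,q\in C$. For an edge $e$ that lies on a cycle, let $\ell(e)$ be the length of a shortest cycle through $e$. The {\em girth} of $G$ is the minimum of these lengths. Selling an edge of a triangle increases distances by at most $1<\alpha$, so $G$ has no triangles.

\begin{lemma}[\cite{L14}]\label{lem:min}
A shortest cycle $C$ through an edge $e=xy$ is a min-cycle.
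\end{lemma}
\begin{proof}
The path $C-e$ is a shortest path from $x$ to $y$ in $G-e$, so each of its subpaths is also a shortest path in $G-e$. Take $p,q\in C$ and a shortest path $Q$ between them in $G$. If $Q$ avoids $e$, it is no shorter than the subpath of $C-e$ between $p$ and $q$. If $Q$ uses $e$, its parts before and after $e$ can be replaced by subpaths of $C-e$ that are no longer. In both cases $d_C(p,q)\le d(p,q)$.
\end{proof}

The following test is immediate from the definitions.

\begin{observation}\label{obs:test}
Let $u$ be a vertex and $e=(x,y)$ an edge of a min-cycle $C$ of length $k$. If the path from $u$ to $y$ in $C-e$ has length at most $k/2$, then $u$ does not need $e$.
\end{observation}

\begin{lemma}[\cite{W22}]\label{lem:directed}
Every min-cycle of $G$ is a directed cycle.
\end{lemma}
\begin{proof}
Suppose not. Then some min-cycle $C=v_0v_1\dots v_{k-1}$ has a vertex, say $v_0$, that buys both of its edges on $C$. Put $m=\lfloor k/2\rfloor$, and let $t\in\{v_m,v_{m+1}\}$ be the buyer of $e=v_mv_{m+1}$.

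In $C-e$, the vertex $v_0$ reaches $v_m$ in $m$ steps and $v_{m+1}$ in $k-m-1$ steps. Both numbers are at most $k/2$, so $v_0$ does not need $e$. Strategy~I gives $D(t)\le D(v_0)+1$.

In $C-v_0$, the vertex $t$ reaches $v_1$ in at most $m$ steps and $v_{k-1}$ in at most $k-m-1$ steps. So $t$ needs neither edge of $C$ at $v_0$. Strategy~I gives $D(v_0)\le D(t)+1-\alpha$.

Adding the two inequalities gives $\alpha\le2$, a contradiction.
\end{proof}

Consequently, every edge $e$ of a biconnected component $H$ lies on a directed min-cycle of length $\ell(e)$ in $H$. In particular, every vertex of $H$ has both an outgoing and an incoming edge in $H$. We will twice use the vertex halfway around such a cycle.

\begin{observation}\label{obs:opposite}
Let $e=(v,b)$ be an edge of $H$. There is a vertex $t\in H$ that does not need $e$ and satisfies
$$d(v,t)=\lfloor \ell(e)/2\rfloor \qquad\text{and}\qquad D(t)\le D(v)+1.$$
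\end{observation}
\begin{proof}
Take a directed min-cycle $v_0v_1\dots v_{k-1}$ with $v_0=v$, $v_1=b$ and $k=\ell(e)$. Put $m=\lfloor k/2\rfloor$ and $t=v_m$. Going against the orientation, $t$ reaches $v_1$ in $m-1$ steps, and $v$ reaches $v_{m+1}$ in $k-m-1$ steps. By Observation~\ref{obs:test}, $t$ does not need $e$, and $v$ does not need $(t,v_{m+1})$. Strategy~I now gives $D(t)\le D(v)+1$.
\end{proof}

\subsection{Further Strategic Options for a Vertex}

Strategy~I concerns edges that $u$ does not need. The next strategy allows $v$ to sell edges that $u$ does need, provided that they lie on cycles that are short compared with $d(u,v)$.

\begin{claim}[Strategy II]\label{cl:two}
Let $v$ buy two edges $f$ and $g$ of a biconnected component $H$. Let $u\ne v$ satisfy $D(u)\le D(v)+1$. Then there is an edge $e\in\{f,g\}$ such that $u$ needs $e$ and
$$\ell(e)\ \ge\ d(u,v)+4.$$
\end{claim}
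\begin{proof}
Put $F=\{f,g\}$, and suppose that every edge $e\in F$ needed by $u$ has $\ell(e)\le d(u,v)+3$. Let $v$ sell $F$ and buy the edge $vu$. We bound the new distance from $v$ to an arbitrary vertex $z$ using Lemma~\ref{lem:reroute}.

If (a) holds, this distance is at most $d(u,z)+1$.

Suppose that (b) holds with the edge $e=(v,a)$. A shortest cycle through $e$ is directed, so it contains no other edge bought by $v$. It therefore provides a path from $v$ to $a$ of length $\ell(e)-1$ in $G-F$. The new distance from $v$ to $z$ is at most
$$\big(\ell(e)-1\big)+\big(d(u,z)-d(u,v)-1\big)\ \le\ d(u,z)+1.$$

So the new eccentricity of $v$ is at most $D(u)+1\le D(v)+2$, while $v$ saves at least $\alpha>2$ on edges. This contradicts the equilibrium conditions.
\end{proof}

The last strategy lets a vertex skip over two vertices of degree two.

\begin{claim}[Strategy III]\label{cl:three}
Let $x_0x_1x_2x_3$ be a directed path in $H$ in which $x_1$ and $x_2$ have degree two in $H$. Then
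$$D(x_0)\ \le\ \max\big\{D(x_1)-1,\ h(x_1)+3,\ h(x_2)+2\big\}.$$
\end{claim}
\begin{proof}
Let $x_0$ sell $(x_0,x_1)$ and buy the edge $x_0x_3$. It now reaches every vertex of $S(x_2)$ within $h(x_2)+2$ steps, and every vertex of $S(x_1)$ within $h(x_1)+3$ steps.

For any other vertex $z$, a shortest path in $G$ from $x_1$ to $z$ begins with $x_1x_0$ or with $x_1x_2x_3$. The remainder of this path avoids $x_1$, so it is still available. In both cases $x_0$ reaches $z$ within $d(x_1,z)-1$ steps. As $x_0$ buys no more edges than before, its eccentricity cannot have decreased.
\end{proof}

\section{Equilibria Conditions}

In this section, $H$ is an arbitrary biconnected component of $G$. We first show that $H$ branches often when the radius is large. We then show that its cycles are long.

\subsection{Biconnected Components}

No vertex of $G$ is far from $H$.

\begin{lemma}\label{lem:height}
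Every vertex $x\in H$ satisfies $h(x)\le\alpha+1$.
\end{lemma}
\begin{proof}
Choose $w\in S(x)$ with $d(x,w)=h(x)$. Apply Observation~\ref{obs:opposite} to an edge of $H$ bought by $x$. As $G$ has no triangles, the resulting vertex $t\in H$ has $d(x,t)\ge2$. Hence
$$h(x)+2\ \le\ d(t,w)\ \le\ D(t)\ \le\ D(x)+1.$$
So $h(x)<D(x)$, and a vertex $z$ farthest from $x$ lies outside $S(x)$. It follows that
$$D(w)\ \ge\ d(w,z)\ =\ h(x)+D(x)\ \ge\ h(x)+r.$$
Observation~\ref{obs:ecc} completes the proof.
\end{proof}

Inside $H$, the eccentricity takes at most three values.

\begin{lemma}[\cite{W22}]\label{lem:levels}
Every vertex $v\in H$ satisfies $D(v)\le r+2$.
\end{lemma}
\begin{proof}
Let $c$ be a center. Follow a directed walk $v=x_0,x_1,x_2,\dots$ in $H$. Each edge needed by $c$ increases the distance from $c$ by one. So there is a first index $j$ for which $c$ does not need $(x_j,x_{j+1})$. By Strategy~I, $D(x_j)\le r+1$.

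If $j=0$ we are done. Otherwise $x_1\dots x_j$ is a shortest path, since the distance from $c$ increases at each of its steps. This path avoids $x_0$, so $x_j$ does not need $(x_0,x_1)$. By Strategy~I again, $D(v)\le D(x_j)+1\le r+2$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $r\ge\alpha+5$. Then $H$ is not a cycle. Moreover, any path in $H$ whose internal vertices all have degree two in $H$ has at most four edges.
\end{lemma}
\begin{proof}
A vertex of degree two in $H$ has one incoming and one outgoing edge in $H$. So every such path is directed, and so is $H$ itself if it is a cycle.

Consider a path $x_0x_1x_2x_3$ as in Strategy~III. By Lemma~\ref{lem:height}, the last two terms of the maximum are at most $\alpha+4<r\le D(x_0)$. Therefore
\begin{equation}\label{eq:increase}
D(x_1)\ \ge\ D(x_0)+1.
\end{equation}
If $H$ were a cycle, it would have length at least four, and (\ref{eq:increase}) would make $D$ increase strictly all the way around it. This is impossible.

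If $x_0x_1\dots x_5$ were a directed path with four internal vertices of degree two, then three applications of (\ref{eq:increase}) would give $D(x_3)\ge D(x_0)+3\ge r+3$. This contradicts Lemma~\ref{lem:levels}.
\end{proof}

Frequent branching limits the girth.

\begin{lemma}\label{lem:moore}
If $G$ contains a cycle and $r\ge\alpha+5$, then the girth of $G$ is at most $8\log_2 n$.
\end{lemma}
\begin{proof}
Take a biconnected component $H$. By Lemma~\ref{lem:paths} it is not a cycle. Suppressing its vertices of degree two gives a loopless multigraph $K$ of minimum degree at least three. Each edge of $K$ represents a path of at most four edges in $H$.

Let $g\ge2$ be the girth of $K$. We use the usual Moore count. If $g=2k+1$, the ball of radius $k$ around a vertex contains at least $3\cdot2^k-2$ vertices. If $g=2k$, the ball of radius $k-1$ around an edge contains at least $2(2^k-1)$ vertices. In both cases $n\ge2^{g/2}$. Hence $G$ has a cycle of length at most $4g\le8\log_2 n$.
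\end{proof}

\subsection{The Key Lemma}

We now apply Strategy~II twice to the same pair of edges. The first application shows that one of the two edges lies only on long cycles. Such a cycle supplies a distant vertex that does not need this edge, and the second application then shows that the other edge also lies only on long cycles.

\begin{lemma}\label{lem:key}
Suppose that a vertex $v$ buys two edges $f$ and $g$ of $H$. Then
$$\min\{\ell(f),\ell(g)\}\ \ge\ \frac{r-\alpha}{2}+5.$$
\end{lemma}
\begin{proof}
We may assume that $\ell(f)\le\ell(g)$.

Let $u$ be a vertex of $H$ that is as far as possible from $v$. By Lemma~\ref{lem:height},
$$d(u,v)\ \ge\ D(v)-(\alpha+1)\ \ge\ r-\alpha-1.$$
The vertex $u$ buys some edge $(u,y)$ of $H$. Since $d(v,y)\le d(v,u)$, the vertex $v$ does not need this edge. So $D(u)\le D(v)+1$ by Strategy~I. Applying Strategy~II with the vertex $u$, we obtain
\begin{equation}\label{eq:long}
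\ell(g)\ \ge\ d(u,v)+4\ \ge\ r-\alpha+3.
\end{equation}

Next apply Observation~\ref{obs:opposite} to $g$. It gives a vertex $t$ that does not need $g$, with $d(t,v)=\lfloor\ell(g)/2\rfloor$ and $D(t)\le D(v)+1$. Apply Strategy~II with the vertex $t$. The edge that it provides is needed by $t$, so this edge must be $f$. Using (\ref{eq:long}), we get
$$\ell(f)\ \ge\ \left\lfloor\frac{\ell(g)}{2}\right\rfloor+4\ \ge\ \frac{\ell(g)+7}{2}\ \ge\ \frac{r-\alpha}{2}+5. \qedhere$$
\end{proof}

\section{The Price of Anarchy is Logarithmic for $\alpha>2$}

We first show that a single short cycle, anywhere in the graph, forces the radius to be small.

\begin{theorem}\label{thm:girth}
Let $\alpha>2$. If a Nash equilibrium $G$ has finite girth $\gamma$, then its radius satisfies
$$r\ \le\ 2\gamma+\alpha-5.$$
\end{theorem}
\begin{proof}
Let $C$ be a cycle of length $\gamma$, and let $H$ be the biconnected component containing it. By Lemmas~\ref{lem:min} and~\ref{lem:directed}, $C$ is directed. There are two cases.

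\medskip
\noindent{\bf Case 1: $H=C$.}\\
By Lemma~\ref{lem:height}, every vertex of $C$ has eccentricity at most $\gamma/2+\alpha+1$. Since $\gamma\ge4$, this is at most $2\gamma+\alpha-5$.

\medskip
\noindent{\bf Case 2: $H\ne C$.}\\
Some edge of $H$ is incident to $C$ but does not belong to it. This edge lies on a directed cycle $C'\ne C$ in $H$. Start at a common vertex of $C$ and $C'$, and follow $C'$ until it first uses an edge $g$ that is not in $C$. The buyer $v$ of $g$ lies on $C$, so it also buys an edge $f$ of $C$. Lemma~\ref{lem:key} gives
$$\gamma\ =\ \ell(f)\ \ge\ \frac{r-\alpha}{2}+5.$$
That is, $r\le2\gamma+\alpha-10$.
\end{proof}

Combining the upper and lower bounds on the girth gives the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>2$. Every Nash equilibrium of the max-distance network creation game has radius $r\le16\log_2 n+\alpha-5$. The price of anarchy is at most
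$$4+\frac{32\log_2 n}{\alpha+2}\ <\ 4+8\log_2 n.$$
\end{theorem}
\begin{proof}
We begin with the radius. If $r<\alpha+5$ the bound is trivial, so assume that $r\ge\alpha+5$. A tree of radius $r$ has a vertex of eccentricity at least $2r-1$, and $2r-1>r+\alpha+1$. So $G$ is not a tree, by Observation~\ref{obs:ecc}. Its girth is then at most $8\log_2 n$ by Lemma~\ref{lem:moore}, and Theorem~\ref{thm:girth} gives the bound on $r$.

The passage from the radius to the social cost is standard; see~\cite{MS13}. Fix a shortest path tree $T$ rooted at a center $c$, and let $t_v$ be the number of edges of $T$ bought by $v$. A vertex $v\ne c$ could keep these edges, sell all its others, and buy an edge to $c$. Hence $c_v\le\alpha\cdot(t_v+1)+r+1$. Similarly, the cost to $c$ is at most $\alpha\cdot t_c+r$. Summing over all vertices, the social cost of $G$ is at most
$$2\alpha\cdot(n-1)+n\cdot(r+1).$$
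Every profile has social cost at least $\alpha\cdot(n-1)+n$, and this is at least $n\cdot(\alpha+2)/2$. So the ratio is at most
$$2+\frac{2(r+1)}{\alpha+2}\ \le\ 2+\frac{32\log_2 n+2\alpha-8}{\alpha+2}\ \le\ 4+\frac{32\log_2 n}{\alpha+2}. \qedhere$$
\end{proof}

Finally, we verify that cycles do occur in this range of prices.

\begin{observation}\label{obs:seven}
For $2<\alpha\le3$, the directed cycle on seven vertices is a Nash equilibrium.
\end{observation}
\begin{proof}
Each vertex $v$ pays $\alpha+3$. If it buys no edge, it pays $6\ge\alpha+3$. If it buys two or more edges, it pays at least $2\alpha+1>\alpha+3$. Suppose it buys exactly one edge. The other six vertices form a path, and $v$ is adjacent to one end of this path and to at most one further vertex. So at most five of the six are within distance two of $v$, and $v$ pays at least $\alpha+3$.
\end{proof}

\section{Conclusion}

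We have shown that the price of anarchy of the max-distance network creation game is $O(\log n)$ for every $\alpha>2$. Thus the order $2^{\Theta(\sqrt{\log n})}$ found at $\alpha=1$ does not persist beyond $\alpha=2$.

Theorem~\ref{thm:girth} also restricts any attempt at a lower bound. The equilibria of~\cite{S26} contain cycles of length eight and have unbounded radius. For fixed $\alpha>2$, by contrast, a family of equilibria with unbounded radius must have girth at least about half of its radius, and every one of its min-cycles must be directed.

We have not excluded such families, and we conjecture that the price of anarchy is constant for all $\alpha>2$. The range $1<\alpha\le2$ remains open as well. There the proofs of Lemma~\ref{lem:directed} and of Strategy~II both fail, because saving one edge no longer outweighs an increase of two in the eccentricity.

\end{document}
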